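\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\iddb}{\tfrac{i}{2}\partial\overline{\partial}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CP}{\Cb P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\title{Steady Kähler-Ricci solitons on crepant resolutions\\ by the maximum principle}
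\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that each Kähler class on an equivariant crepant resolution of an isolated singularity $\Cb^n/G$ contains a steady Kähler-Ricci soliton, exponentially asymptotic to Cao's.
\end{abstract}

\section{Introduction}

\subsection{Overview}

A Kähler form $\omega$ is a \emph{steady Kähler-Ricci soliton}, with drift a real holomorphic vector field $X$, if
\[
\Ric(\omega)+\tfrac12\cL_X\omega=0.
\]
The Ricci flow moves such a metric only by biholomorphisms. The first examples came from ordinary differential equations: Hamilton \cite{Ham88} found one on $\Cb$, and Cao \cite{Cao96} found $U(n)$-invariant ones on $\Cb^n$ and on the line bundle $\cO(-n)$ over $\CP^{n-1}$.

Biquard-Macbeth \cite{BM} constructed solitons in the small Kähler classes of equivariant crepant resolutions of $\Cb^n/G$. They glue Joyce's asymptotically locally Euclidean (ALE) Ricci-flat metrics \cite{Joy00} into Cao's soliton, and invert the linearized operator on doubly weighted spaces by a blowup argument. Conlon-Deruelle \cite{CD} later treated all Kähler classes, and general Calabi-Yau cones, by a continuity method. The heart of their proof is a $C^0$ estimate, obtained from a weighted Poincaré inequality, energy functionals, Nash-Moser iteration and Błocki's method. Schäfer \cite{Sch21} adapted it to cylindrical ends.

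In this article we show that on resolutions of $\Cb^n/G$ the $C^0$ estimate follows in a few lines from the maximum principle, if the reference metric is well chosen. This leads to a short proof of the following statement. We write $r=|z|$ and $t=\log r^2$.

\begin{theorem}\label{main}
Let $n\geq2$, let $G\subset SU(n)$ be a finite group acting freely on $\Cb^n\setminus\{0\}$, and let $M$ be a $\Cb^*$-equivariant crepant resolution of $\Cb^n/G$. Denote by $X$ the extension to $M$ of $-2r\,\partial/\partial r$.

Then every Kähler class on $M$ contains a complete steady Kähler-Ricci soliton with drift $X$. Outside a compact set it equals $\omega_0+\iddb\Psi$, where $\omega_0$ is Cao's soliton on $\Cb^n/G$ and, for all $k\geq0$,
\[
|\nabla^k\Psi|_{\omega_0}=O(e^{-nt}).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{BM}, which concerns the small multiples of an ALE Kähler class and gives the decay $O(e^{-\lambda t})$ for $\lambda<n$. (For the relation between $t$ and the distance, see Remark \ref{distance}.) Existence in every class is due to \cite[Theorem A]{CD}, with $\Psi=O(t^{n-1}e^{-nt})$. Apart from the removal of the factor $t^{n-1}$, what is new here is the proof.

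It rests on two observations. First, Cao's metrics form a family $\omega_a$, $a\geq0$, whose members all have the same asymptotics, and whose potentials are as steep as we like when $a$ is large. Taking the maximum of a steep Cao potential and a potential for the given class therefore produces a global \emph{subsolution} of the soliton equation. Relative to it, the unknown function $u$ is nonnegative. Second, the minimum of a moment map does not depend on $u$. This bounds the radial derivative of $u$ from below on a fixed sphere, which is exactly the boundary condition needed to bound $u$ from above by an explicit Green's function.

The other ideas are classical. Starting a continuity method from a subsolution is familiar from the Dirichlet problem \cite{CKNS85,Gua98}. We add a zeroth-order term to the equation, as in \cite{CY80,TY90}. The invariance of the moment image was applied to compact solitons by Zhu \cite{Zhu00}, and radial barriers on Cao's soliton appear in \cite{CS05,BM}. The second-order estimate is that of Aubin and Yau with a drift term; compare \cite{Zhu00,CD}.

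Beyond textbook linear theory \cite{GT} we quote two results, both local: the Aubin-Yau inequality and an estimate of Evans-Krylov type. They are stated in Section \ref{sec:second}. We need no Ricci-flat metrics, weighted spaces, blowup analysis or energy estimates.

\subsection{Future directions}

The two observations make little use of the flatness of the cone $\Cb^n/G$. It would be interesting to know whether they also shorten the remaining cases of \cite{CD}, where the convergence to Cao's metric may be only polynomial, and the cylindrical case of \cite{Sch21}. We do not treat these cases.

\subsection{Outline}

Sections \ref{sec:equation}--\ref{sec:cao} recall the scalar form of the soliton equation and Cao's solutions. The subsolution is built in Section \ref{sec:sub}, and Section \ref{sec:linear} contains the linear analysis. In Sections \ref{sec:zeroth}--\ref{sec:second} we derive the a priori estimates, from which Theorem \ref{main} follows in Section \ref{sec:continuity}.

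\section{$S^1$-invariant Kähler metrics and their potentials}\label{sec:equation}

Let $E\subset M$ be the preimage of the origin. We identify $M\setminus E$ with $(\Cb^n\setminus\{0\})/G$ and put $t=-\infty$ on $E$, so that the sets $\{t\leq T\}$ are compact. Since $M$ is crepant, $(\iddb r^2)^n$ extends to a smooth positive volume form $\nu$ on $M$, a constant multiple of $\Omega\wedge\overline\Omega$ for a holomorphic $n$-form $\Omega$. Set
\[
V=-\tfrac14X=\frac{\partial}{\partial t},\qquad \Delta_\omega u=\tr_\omega(\iddb u).
\]
The flow $\gamma_\tau$ of $V$ is the action of $e^{\tau/2}\in\Cb^*$. It satisfies $t\circ\gamma_\tau=t+\tau$ and $\gamma_\tau^*\nu=e^{n\tau}\nu$. The word \emph{invariant} will always refer to $S^1\subset\Cb^*$, whose action is generated by $JX$.

Let $\Phi$ be an invariant function on an open subset of $M\setminus E$, and let $Z=\sum z_j\,\partial/\partial z_j$. Then $Z\Phi=\overline Z\Phi=V\Phi$ and $JX=-2i(Z-\overline Z)$, so
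\begin{equation}\label{moment}
\iota_{JX}(\iddb\Phi)=\db(Z\Phi)+\de(\overline Z\Phi)=d(V\Phi).
\end{equation}
That is, $V\Phi$ is a moment map. When $\omega=\iddb\Phi$ is positive, define
\[
H(\Phi)=\log\frac{\omega^n}{\nu}+V\Phi .
\]
Then $\Ric(\omega)+\frac12\cL_X\omega=-i\ddb H(\Phi)$, so $\omega$ is a soliton if $H(\Phi)=0$. We call $\Phi$ a \emph{subsolution} if $H(\Phi)\geq0$.

\begin{lemma}\label{potential}
Every Kähler class on $M$ contains an invariant Kähler form $\sigma$ which on $M\setminus E$ equals $\iddb\phi$, with $\phi$ invariant. The functions $V\phi$ and $H(\phi)$ extend smoothly to $M$.
\end{lemma}

\begin{proof}
Averaging over $S^1$ gives an invariant Kähler form $\sigma$ in the class. The 1-form $\iota_{JX}\sigma$ is closed, so on the simply connected cover $\Cb^n\setminus\{0\}$ it has a primitive $m$, which is invariant. Let $\phi_1$ solve $V\phi_1=m$, with $\phi_1=0$ on $\{t=0\}$. By \eqref{moment}, the closed $(1,1)$-form $\sigma-\iddb\phi_1$ has zero contraction with $JX$, and hence with $X$. It therefore descends to $\CP^{n-1}$. The Fubini-Study form pulls back to $\iddb t$, so the $\ddb$-lemma on $\CP^{n-1}$ gives $\sigma-\iddb\phi_1=\iddb(ct+h)$, with $c\in\Rb$ and $h\in C^\infty(\CP^{n-1})$. Let $\phi$ be the average of $\phi_1+ct+h$ over $G$.

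On a small ball $B$ around a point of $E$, the form $\iota_{JX}\sigma$ has a smooth primitive. By \eqref{moment} this differs from $V\phi$ by a constant on the connected set $B\setminus E$. So $V\phi$ extends smoothly, and therefore so does $H(\phi)$.
\end{proof}

\section{The Cao potentials and their asymptotics}\label{sec:cao}

For a radial potential $\Phi(t)$ with derivative $\varphi=\Phi'$, we have
\begin{equation}\label{radial}
\iddb\Phi=\varphi\,\iddb t+\varphi'\,\tfrac i2\de t\wedge\db t,
\qquad e^{H(\Phi)}=\varphi^{n-1}\varphi'e^{\varphi}e^{-nt}.
\end{equation}
Following Cao \cite{Cao96}, for $a\geq0$ define $\varphi_a:\Rb\to(a,\infty)$ by
\begin{equation}\label{cao}
\int_a^{\varphi_a(t)}x^{n-1}e^x\,dx=\frac{e^{nt}}n,
\qquad\text{so that}\qquad \varphi_a^{n-1}\varphi_a'e^{\varphi_a}=e^{nt}.
\end{equation}
Let $\Phi_a$ be a primitive of $\varphi_a$. Then $\omega_a=\iddb\Phi_a$ is a Kähler form on $M\setminus E$, and $H(\Phi_a)=0$. For $a=0$ this is the metric $\omega_0$ of Theorem \ref{main}.

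\begin{lemma}\label{asymptotics}
We have $0<\varphi_a'<n$. As $t\to\infty$, $\varphi_a'$ tends to $n$ and all higher derivatives tend to $0$. For $a>0$, the primitive $\Phi_a$ can be chosen so that
\[
\Phi_0-\Phi_a\sim c_ae^{-nt},\qquad c_a=\int_0^ax^{n-1}e^x\,dx.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_a$. By \eqref{cao}, $\varphi\to\infty$ and
\[
\varphi'=n\int_0^{\varphi-a}\Big(1-\frac y\varphi\Big)^{n-1}e^{-y}\,dy,
\]
which lies in $(0,n)$ and tends to $n$. The pair $(p,q)=(\varphi',1/\varphi)$ solves the polynomial system $p'=p(n-p-(n-1)pq)$, $q'=-pq^2$, and tends to its stationary point $(n,0)$. So all derivatives of $p$ tend to $0$.

Finally, \eqref{cao} gives $\int_{\varphi_0}^{\varphi_a}x^{n-1}e^xdx=c_a$. The integrand is increasing, so
\[
c_a\varphi_a'e^{-nt}\leq\varphi_a-\varphi_0\leq c_a\varphi_0'e^{-nt}.
\]
Now take $\Phi_a(t)=\Phi_0(t)-\int_t^\infty(\varphi_a-\varphi_0)$.
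\end{proof}

We normalize $\Phi_a$ in this way from now on.

\begin{lemma}\label{charts}
Each point with $t$ sufficiently large is the centre of a holomorphic chart, defined on a ball of fixed radius, in which $\omega_0$ and $\omega_a$ (for a given $a$) are uniformly equivalent to the Euclidean metric, and the coefficients of $\omega_0$, $\omega_a$, $V$ and $dt$ are uniformly bounded in every $C^k$.
\end{lemma}

\begin{proof}
After a unitary change of coordinates the point is $(e^{\tau/2},0,\dots,0)$. For $w=(w_1,w')\in\Cb\times\Cb^{n-1}$, put $z=e^{\tau/2+w_1}(1,w'/\sqrt\tau)$. Since $G$ acts freely on the unit sphere, this is a chart of $M$ on a ball whose radius depends only on $G$. In it $V$ has constant coefficients, and
\[
t=\tau+2\operatorname{Re}w_1+\log(1+|w'|^2/\tau).
\]
By Lemma \ref{asymptotics}, as $\tau\to\infty$ the functions $\varphi_a(t)/\tau$ and $\varphi_a'(t)$ of $w$ converge smoothly to $n$. So by \eqref{radial}, $\omega_a$ converges smoothly to $n\,\iddb|w|^2$, and so does $\omega_0$.
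\end{proof}

Our barrier will be the radial Green's function
\[
\Gamma_a(t)=\int_t^\infty\varphi_a^{1-n}e^{-\varphi_a}\,dx=\int_t^\infty\varphi_a'(x)e^{-nx}\,dx .
\]
By \eqref{radial} and \eqref{cao}, a radial function $h$ satisfies
\[
(\Delta_{\omega_a}+V)h=\frac{h''}{\varphi_a'}+(n-1)\frac{h'}{\varphi_a}+h'=e^{-nt}\big(\varphi_a^{n-1}e^{\varphi_a}h'\big)'.
\]
Together with $0<\varphi_a'<n$, this gives
\begin{equation}\label{green}
(\Delta_{\omega_a}+V)\Gamma_a=0,\qquad \Gamma_a'<0,\qquad 0<\Gamma_a<e^{-nt}.
\end{equation}

\section{The subsolution and the Monge-Ampère equation}\label{sec:sub}

\begin{proposition}[Subsolution]\label{subsolution}
Every Kähler class on $M$ contains an invariant Kähler form $\omega$, with an invariant potential $\Phi$ on $M\setminus E$, such that
\begin{enumerate}
\item the functions $\mu=V\Phi$ and $f=H(\Phi)$ extend smoothly to $M$, and $f\geq0$;
\item for some $a>0$ and $T\in\Rb$, we have $\Phi=\Phi_a$ on $N=\{t\geq T\}$. In particular $f=0$ on $N$.
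\end{enumerate}
\end{proposition}

\begin{proof}
Take $\sigma$ and $\phi$ from Lemma \ref{potential}. The function $H(\phi)$ is bounded on $\{t\leq0\}$, and
\[
H(\phi\circ\gamma_\tau)=H(\phi)\circ\gamma_\tau+n\tau .
\]
Pulling back by $\gamma_\tau$ does not change the cohomology class. Doing so for a large $\tau$, we may assume that $H(\phi)\geq0$ on $\{t\leq T\}$, where $T=-\tau$.

Let $b$ be the oscillation of $\phi$ on the annulus $\{T-1\leq t\leq T\}$, and take $a=b+4$. Add a constant to $\phi$ so that the minimum of $\phi-\Phi_a$ on $\{t=T-1\}$ is $2$. Since $\Phi_a'>a$, on $\{t=T\}$ we then have $\phi-\Phi_a\leq2+b-a=-2$.

We now take a regularized maximum. Let $\chi$ be a smooth convex function with $\chi(x)=0$ for $x\leq-1$ and $\chi(x)=x$ for $x\geq1$. The function
\[
\Phi=\begin{cases}\phi,&t\leq T-1,\\ \Phi_a+\chi(\phi-\Phi_a),&T-1\leq t\leq T,\\ \Phi_a,&t\geq T\end{cases}
\]
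is smooth on $M\setminus E$. On the annulus put $\theta=\chi'(\phi-\Phi_a)\in[0,1]$. Since $\chi''\geq0$,
\[
\iddb\Phi\geq\theta\sigma+(1-\theta)\omega_a>0,\qquad V\Phi=\theta\,V\phi+(1-\theta)V\Phi_a .
\]
As $\log\det$ is increasing and concave, $H(\Phi)\geq\theta H(\phi)+(1-\theta)H(\Phi_a)\geq0$ there. Finally $\Phi-\phi$ vanishes near $E$, so $\omega=\sigma+\iddb(\Phi-\phi)$ is a Kähler form on $M$ with the required properties.
\end{proof}

For the rest of the article we fix these data. By Lemma \ref{charts}, $\omega$ is complete and has bounded geometry, and $V$ is bounded with all its derivatives. So interior elliptic estimates hold with the same constants around every point. The function $\mu$ tends to $+\infty$ at infinity, and its derivatives are bounded by \eqref{moment}. We fix $\alpha\in(0,1)$ and write $C^{k,\alpha}$ for the ordinary, unweighted, Hölder space of invariant functions on $(M,\omega)$.

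Put $\omega_u=\omega+\iddb u$. For $s\in[0,1]$ we study the equation
\begin{equation}\label{path}
\log\frac{\omega_u^n}{\omega^n}+Vu+sf=(1-s)u .
\end{equation}
By a \emph{solution} we mean a function $u\in C^{2,\alpha}$ satisfying \eqref{path}, with $\omega_u\geq c\,\omega$ for some $c>0$. For $s=0$ there is the solution $u=0$. For $s=1$ the equation says that $H(\Phi+u)=0$, so that $\omega_u$ is a soliton on $M\setminus E$, and by continuity on $M$.

\begin{remark}\label{bootstrap}
Solutions are smooth, with all derivatives bounded. Indeed, the terms of \eqref{path} other than the first involve at most one derivative of $u$, so the usual bootstrap by difference quotients and Schauder estimates applies. For any $\beta\in(0,\alpha]$, it bounds each $\|u\|_{C^k}$ in terms of $c$ and $\|u\|_{C^{2,\beta}}$, independently of $s$.
\end{remark}

\section{Analysis of the drift Laplacian}\label{sec:linear}

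In this section $L=\Delta_{\omega'}+V$, where $\omega'$ is an invariant Kähler form which is uniformly equivalent to $\omega$ and has bounded derivatives. We begin with an elementary case of the Omori-Yau principle.

\begin{lemma}[Maximum principle]\label{max}
Let $D$ be $M$ or $N$, and let $v$ be a bounded $C^2$ function on $D$. If $D=N$, assume that $Vv>0$ on $\partial N$. Then there are points $x_j\in D$ with
\[
v(x_j)\to\sup_Dv,\qquad\limsup_{j\to\infty}Lv(x_j)\leq0 .
\]
In particular, if $Lv\geq\kappa v$ for a constant $\kappa>0$, then $v\leq0$.
\end{lemma}

\begin{proof}
The function $v-\mu/j$ attains its maximum on $D$ at some $x_j$. For each $x\in D$ we have $v(x_j)\geq v(x)-(\mu(x)-\min\mu)/j$, so $v(x_j)\to\sup v$. If $D=N$ and $j$ is large, then $V(v-\mu/j)>0$ on $\partial N$; since $V$ points into $N$, the point $x_j$ is interior. So in both cases $Lv(x_j)\leq L\mu(x_j)/j$ for large $j$, and $L\mu$ is bounded.
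\end{proof}

\begin{corollary}\label{iso}
For $\kappa>0$, the operator $L-\kappa:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism.
\end{corollary}

\begin{proof}
It is injective by Lemma \ref{max}. Given $h\in C^{0,\alpha}$, solve $(L-\kappa)v_j=h$ on $\{t\leq j\}$ with zero boundary values. By the classical maximum principle $v_j$ is unique, hence invariant, and $|v_j|\leq\kappa^{-1}\sup|h|$. By the interior Schauder estimates a subsequence converges locally to a preimage of $h$ in $C^{2,\alpha}$.
\end{proof}

\section{Zeroth-order estimate: Barrier argument}\label{sec:zeroth}

In this section and the next, $u$ is a solution of \eqref{path} for some $s\in[0,1)$. All constants are independent of $s$ and $u$.

\begin{proposition}\label{C0}
We have $0\leq u\leq C$ on $M$, and $u\leq Ce^{-nt}$ on $N$.
\end{proposition}

\begin{proof}
Applying $1-\lambda^{-1}\leq\log\lambda\leq\lambda-1$ to the eigenvalues of $\omega_u$ with respect to $\omega$, we obtain from \eqref{path}
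\begin{equation}\label{concave}
(\Delta_{\omega_u}+V)u\ \leq\ (1-s)u-sf\ \leq\ (\Delta_\omega+V)u .
\end{equation}
Since $f\geq0$, the first inequality and Lemma \ref{max}, applied to $-u$, give $u\geq0$.

Next, the function $\mu+Vu$ tends to $+\infty$ at infinity, so it attains its minimum at some point $p$. By \eqref{moment} and continuity, its differential is $\iota_{JX}\omega_u$ on all of $M$. Hence $V$ vanishes at $p$, and
\[
\mu+Vu\geq\mu(p)\geq\min_M\mu .
\]
Thus $Vu\geq\min\mu-\varphi_a(T)$ on $\partial N$. As $\Gamma_a'(T)<0$, there is a constant $A>0$ such that $v=u-A\Gamma_a$ satisfies $Vv>0$ on $\partial N$. On $N$ we have $\omega=\omega_a$ and $f=0$, so \eqref{green} and \eqref{concave} give
\[
(\Delta_\omega+V)v\geq(1-s)u\geq(1-s)v .
\]
By Lemma \ref{max}, $u\leq A\Gamma_a\leq Ae^{-nt}$ on $N$.

Finally, let $h$ solve $\Delta_\omega h=-n$ on the compact set $\{t\leq T\}$, with zero boundary values. Since $\Delta_\omega u=\tr_\omega\omega_u-n>-n$, the function $u-h$ is subharmonic. So $u\leq h+Ae^{-nT}$ on this set.
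\end{proof}

\section{Second-order estimate}\label{sec:second}

We use the following two standard results.

\begin{lemma}[Aubin-Yau inequality; {\cite{Yau78}, \cite[Chapter 3]{Sze14}}]\label{AY}
Let $\omega$ and $\omega'$ be Kähler forms with $(\omega')^n=e^F\omega^n$. Then
\[
\Delta_{\omega'}\log\tr_\omega\omega'\geq\frac{\Delta_\omega F}{\tr_\omega\omega'}-C\tr_{\omega'}\omega ,
\]
where $C$ depends only on $n$ and on a bound for the curvature of $\omega$.
\end{lemma}

\begin{lemma}[Evans-Krylov estimate; {\cite[Theorem 1.1]{Wan12}}]\label{EK}
Let $v$ be a $C^2$ plurisubharmonic function on the unit ball $B_1\subset\Cb^n$, with $\det(v_{j\bar k})=e^h$. Suppose that $|v|$, $\sum_j v_{j\bar j}$ and $\|h\|_{C^{0,\alpha}(B_1)}$ are at most $\Lambda$. Then $\|v\|_{C^{2,\beta}(B_{1/2})}\leq C$, for some $\beta\in(0,\alpha)$ and $C$ depending only on $n$, $\alpha$ and $\Lambda$.
\end{lemma}

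\begin{proposition}\label{C2}
We have $\omega_u\leq C\omega$.
\end{proposition}

\begin{proof}
Write $S=\tr_\omega\omega_u$, $P=\tr_{\omega_u}\omega$ and $L=\Delta_{\omega_u}+V$. We have $\omega_u^n=e^F\omega^n$, with $F=(1-s)u-sf-Vu$. Comparing eigenvalues gives
\begin{equation}\label{eigen}
S^{-1}\leq P,\qquad S\leq P^{n-1}e^F .
\end{equation}
Since $V$ is real holomorphic,
\[
\Delta_\omega(Vu)=\tr_\omega(\cL_V\omega_u-\cL_V\omega)=VS+\langle\cL_V\omega,\omega_u-\omega\rangle_\omega\leq VS+C(S+1).
\]
Also $\Delta_\omega u>-n$, and $\Delta_\omega f$ is bounded, so $\Delta_\omega F\geq-VS-C(S+1)$. Lemma \ref{AY} and \eqref{eigen} now give
\[
L\log S\geq-C_1(P+1).
\]
Set $B=C_1+1$ and $Q=\log S-Bu$. Since $Lu=n-P+Vu$,
\[
LQ\geq P-B\,Vu-C .
\]
Apply Lemma \ref{max} to the bounded function $Q$. At the points $x_j$, for $j$ large, we get $Vu\geq P/B-C$, and hence $F\leq C-P/B$ by Proposition \ref{C0}. By \eqref{eigen}, at these points
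\[
S\leq CP^{n-1}e^{-P/B}\leq C .
\]
As $0\leq u\leq C$, it follows that $\sup Q\leq C$, and then that $S\leq C$ everywhere.
\end{proof}

\begin{corollary}\label{Ck}
We have $\omega_u\geq C^{-1}\omega$, and $\|u\|_{C^k}\leq C_k$ for every $k$.
\end{corollary}

\begin{proof}
By Propositions \ref{C0} and \ref{C2}, $u$ and $\Delta_\omega u$ are uniformly bounded. Interior estimates for $\Delta_\omega$ then bound $u$ in $C^{1,\alpha}$, and therefore $F$ in $C^{0,\alpha}$. Since $\omega_u^n=e^F\omega^n$ and $\omega_u\leq C\omega$, we get $\omega_u\geq C^{-1}\omega$.

On coordinate balls of a fixed radius, the local $\ddb$-lemma gives $\omega=\iddb\rho$, with $\rho$ uniformly bounded in $C^3$. Lemma \ref{EK}, applied to $\rho+u$, bounds $u$ in $C^{2,\beta}$. The higher bounds follow from Remark \ref{bootstrap}.
\end{proof}

\section{Continuity method}\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{main}]
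Let $I$ be the set of $s\in[0,1)$ for which \eqref{path} has a solution. It contains $0$. The linearization of \eqref{path} at a solution is $\Delta_{\omega_u}+V-(1-s)$, so $I$ is open by Corollary \ref{iso} and the implicit function theorem.

Suppose that $s_j\in I$ tends to $s\in[0,1]$. By Corollary \ref{Ck}, a subsequence of the corresponding solutions converges smoothly on compact sets. The limit is a solution for the parameter $s$, and satisfies the estimates of Sections \ref{sec:zeroth}--\ref{sec:second}. This shows first that $I=[0,1)$, and then that there is a solution $u$ for $s=1$, with $0\leq u\leq Ce^{-nt}$ on $N$. The form $\omega_u$ is a steady Kähler-Ricci soliton with drift $X$, in the given class. It is uniformly equivalent to $\omega$, and so complete.

On $N$ we have $\omega_u=\omega_0+\iddb\Psi$, where $\Psi=\Phi_a-\Phi_0+u$. By Lemma \ref{asymptotics}, $\Psi=O(e^{-nt})$. Moreover
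\[
0=H(\Phi_0+\Psi)-H(\Phi_0)=\int_0^1\Delta_{(1-\theta)\omega_0+\theta\omega_u}\Psi\,d\theta+V\Psi .
\]
We regard this as a homogeneous linear equation for $\Psi$. In the charts of Lemma \ref{charts} it is uniformly elliptic, its coefficients are uniformly bounded in every $C^k$, and $t$ has bounded oscillation. The interior Schauder estimates therefore give $|\nabla^k\Psi|_{\omega_0}=O(e^{-nt})$ for all $k$.
\end{proof}

\begin{remark}\label{distance}
The statement of \cite[Theorem 1.1]{BM} calls $t$ the distance to a fixed point. The estimate proved there uses the weights $e^{\delta\varphi_0(t)}$, $\delta<1$, with $t=\log r^2$ as here. By \eqref{radial} and Lemma \ref{asymptotics} the Riemannian distance $d$ is asymptotic to $\frac{\sqrt n}2t$, so in both theorems $t$ is asymptotically the distance rescaled by a constant. In terms of $d$ itself, our decay is $O(e^{-\lambda d})$ for all $\lambda<2\sqrt n$. The rate $e^{-nt}$ is attained: for $G=\Zb_n$ acting by scalars, the forms $\omega_a$ with $a>0$ are Cao's solitons on $\cO(-n)$, and for these $\Psi\sim-c_ae^{-nt}$ by Lemma \ref{asymptotics}.
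\end{remark}

\end{document}
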